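\documentclass[12pt]{article}

\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dgend}{dg-End}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DG}{D^b_{fg}(\mathsf{H}_1(G))}
\newcommand{\Df}{D^b_{fg}(\mathsf{H}_1(G_f))}
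\newcommand{\fam}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\so}{\mathsf{o}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\pind}{\mathrm{I}}

\title{Minimal Parahoric Generators for the Derived $l$-Modular Unipotent Block of $p$-adic $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berry proved that the permutation representations on all standard parahoric subgroups classically generate the derived $l$-modular unipotent block of $\GL_n(F)$. We study which parahoric subgroups are needed. Let $e$ be the order modulo $l$ of the residue cardinality $q$, and let $l^a$ be the $l$-part of $q^e-1$. We give a combinatorial condition on a family of parahoric subgroups which always implies generation, and which is equivalent to it when $n<el(l^a-l^{a-1}+1)$. For every $n$, it is equivalent to generation over all unramified extensions of $F$ of $l$-power degree. When $l=2$ and $q\equiv1\pmod 4$ the bound on $n$ is sharp: from that rank on there are smaller generators. To pass between finite and $p$-adic groups, we show that parahoric induction has a left inverse on derived categories.
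\end{abstract}

\section{Introduction}

Fix a non-Archimedean local field $F$, with residue field $k$ of order $q$ and characteristic $p$, and an algebraically closed field $R$ of positive characteristic $l\neq p$. Put $G=\GL_n(F)$ and $G_f=\GL_n(k)$. The smooth $R$-representations of $G$ fall into blocks \cite{Vig98}, and the block of the trivial representation $\triv$ is called unipotent. Vign\'eras \cite{Vig03} showed that, modulo a nilpotent ideal, it is governed by an affine Schur algebra.

For a composition $\lambda$ of $n$, let $P_\lambda\subseteq G_f$ be the standard parabolic subgroup, let $J_\lambda\subseteq G$ be the corresponding parahoric subgroup, and put
\[
M^\lambda=\ind_{P_\lambda}^{G_f}\triv,\qquad V^\lambda=\ind_{J_\lambda}^{G}\triv .
\]
Extending her work \cite{Ber24} on $\GL_2$, Berry \cite{Ber25} proved that the sum of all the $V^\lambda$ classically generates the bounded derived category $\DG$ of finitely generated unipotent representations. She also proved the analogue for the $M^\lambda$ and $\Df$.

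We ask for which sets $\fam$ of partitions of $n$ the representation $V_\fam=\bigoplus_{\lambda\in\fam}V^\lambda$ is a classical generator. The Schur algebra does not decide this. The $V^\lambda$ have higher extensions which it does not see, and these could allow a missing summand to be rebuilt from the others.

Let $e$ be the order of $q$ modulo $l$, let $l^a$ be the $l$-part of $q^e-1$, and put
\[
\mathcal{D}=\{1,e,el,el^2,\dots\},\qquad N=l^{a-1}(l-1).
\]
A partition is \emph{$(e,l)$-adic} if its parts lie in $\mathcal{D}$. We say that $\lambda$ \emph{covers} such a partition $\mu$ if $\mu$ is obtained by writing each part of $\lambda$ as a sum of pairwise distinct elements of $\mathcal{D}$. An integer has at most one such expression, so $\lambda$ covers at most one $\mu$. We call $\fam$ \emph{complete} if every $(e,l)$-adic partition of $n$ is covered by a member of $\fam$.

\begin{theorem}[Main Theorem]\label{main}
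Let $\fam$ be a set of partitions of $n$.
\begin{enumerate}
\item If $\fam$ is complete, then $\DG=\langle V_\fam\rangle$.
\item Let $\mu$ be an $(e,l)$-adic partition of $n$ in which each part $el^j$ with $j\geq1$ occurs at most $N$ times. If $V^\mu\in\langle V_\fam\rangle$, then a member of $\fam$ covers $\mu$.
\end{enumerate}
In particular, for $n<el(N+1)$, the representation $V_\fam$ is a classical generator if and only if $\fam$ is complete. For arbitrary $n$, it is a classical generator over every unramified extension of $F$ of $l$-power degree if and only if $\fam$ is complete.
\end{theorem}

So in the stated range, the least number of parahoric subgroups which generate is the number of $(e,l)$-adic partitions of $n$. This is at most $(n+1)^{1+\log_l n}$, while the generator of \cite{Ber25} uses every partition. For example, if $n=3$ and $e=2$, the minimal generating sets are $\{(1^3),(2,1)\}$ and $\{(1^3),(3)\}$.

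It is natural to guess that completeness is necessary for every $n$ and $F$. This is false, and the bound above cannot be improved in general.

\begin{theorem}\label{sharp}
Let $l=2$ and $q\equiv1\pmod4$, and let $n\geq el(N+1)=2^a+2$. Let $\fam$ consist of the partitions of $n$ which do not cover $(2^{N+1},1^{n-2N-2})$. Then $\fam$ is not complete, but $\DG=\langle V_\fam\rangle$.
\end{theorem}

For instance, if $q=5$ and $l=2$, then $V^{(2,2)}$ is indispensable for $\GL_4(F)$, whereas $V^{(2,2,2)}$ can be discarded for $\GL_6(F)$.

Both theorems are first proved for $G_f$. They are carried over to $G$ by the next result, in which $\pind$ denotes parahoric induction. It identifies all the classical generators that are induced from $G_f$.

\begin{theorem}\label{transfer}
For $X,Y\in D^b_{fg}(RG_f)$, we have $Y\in\langle X\rangle$ if and only if $\pind Y\in\langle\pind X\rangle$. An object $X$ of $\Df$ is a classical generator if and only if $\pind X$ is a classical generator of $\DG$.
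\end{theorem}

Part (1) of Theorem~\ref{main} follows quickly from Berry's theorem and Steinberg's tensor product theorem. For an additive statement of the same kind about tilting modules, see \cite[Theorem 5B.3]{Web26}. The work lies in the other three assertions.

For part (2), a Tate construction, as in Smith theory \cite{Tre19}, reduces us to $e=1$. We then let a shuffle algebra act on degenerate Whittaker vectors. It is modelled on the polynomial representations of affine Hecke and Schur algebras \cite{GKV97,MS19}, with multiplication by $q$ replaced by the Frobenius of the formal multiplicative group. The same Frobenius underlies Eteve's description of unipotent blocks by categorical traces \cite{Ete26}, which we do not use. A product of $m$ distinct cuspidal representations in characteristic zero gives a module for this algebra, which deforms a Frobenius twist of a divided power functor and detects a single $M^\lambda$. The number $N$ enters as a count of these cuspidal representations.

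Theorem~\ref{sharp} comes from an argument of Eckmann--Hilton type in a Verdier quotient. For Theorem~\ref{transfer}, we realise every representation of $G_f$, functorially, as the parahoric restriction of a representation of $G$. This is a version, for the whole group algebra, of the evaluation homomorphisms of type $A$ that go back to Jimbo \cite{Jim86}.

Two questions are left open. For a fixed field $F$ and $n\geq el(N+1)$ we do not list all the generating sets. We also do not prove that the bound is sharp outside the case of Theorem~\ref{sharp}.

\section{Classical Generators and Permutation Modules}

For an object $X$ of a triangulated category, $\langle X\rangle$ is the smallest triangulated subcategory that contains $X$ and is closed under summands. Thus $Y\in\langle X\rangle$ exactly when $Y$ vanishes in the Verdier quotient by $\langle X\rangle$. We write $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$.

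Put $G_r=\GL_r(k)$, and let $\cU_r$ be the bounded derived category of finite-dimensional modules in the unipotent blocks of $RG_r$. So $\cU_n=\Df$. Put $M_\fam=\bigoplus_{\lambda\in\fam}M^\lambda$.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{Ber25}}]\label{berry}
We have $\DG=\langle\bigoplus_\lambda V^\lambda\rangle$ and $\cU_n=\langle\bigoplus_\lambda M^\lambda\rangle$, where $\lambda$ runs over the compositions of $n$.
\end{theorem}

Write $P_\lambda=L_\lambda U_\lambda$ for the Levi decomposition, $\eps_\lambda$ for the averaging idempotent of $U_\lambda$, and $X\times Y$ for the Harish-Chandra induction of $X\boxtimes Y$. Compositions are added entry by entry, and zero entries are then ignored. We use the following standard facts; a general reference is \cite{BDK01}.
\begin{itemize}
\item[(F1)] If $\eps$ and $\eps'$ are the idempotents of the unipotent radicals of two opposite parabolic subgroups, then $\eps':\eps X\to\eps'X$ is bijective for every module $X$ \cite{HL94}. The resulting natural isomorphisms $X\times Y\cong Y\times X$ form a braiding \cite{JS95}. In particular, $M^\lambda$ depends only on the partition underlying $\lambda$.
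\item[(F2)] The Harish-Chandra restriction of $M^\lambda$ to $G_r\times G_{n-r}$ is $\bigoplus M^\alpha\boxtimes M^\beta$, the sum being over $\alpha+\beta=\lambda$ with $|\alpha|=r$.
\item[(F3)] The Gelfand--Graev module is projective. It has a nonzero map to $M^\lambda$ if and only if $\lambda=(1^n)$, and it maps onto every cuspidal simple module.
\end{itemize}

\begin{proposition}\label{sufficient}
If $\fam$ is complete, then every indecomposable summand of every $M^\lambda$ is a summand of $M_\fam$. Hence $\cU_n=\langle M_\fam\rangle$.
\end{proposition}

\begin{proof}
The endomorphism algebra of $\bigoplus M^\lambda$, summed over $\lambda\in\mathbb{N}^n$ with $|\lambda|=n$, is the $q$-Schur algebra \cite{DJ89}. An indecomposable summand $Y$ corresponds to a simple module $L$ of this algebra, and $Y$ occurs in $M^\lambda$ exactly when $\lambda$ is a weight of $L$.

By the tensor product theorem \cite[\S3.2]{Don98}, the weights of $L$ are the sums $\sum_{d\in\mathcal{D}}d\alpha^d$ with $\alpha^d$ a weight of $L_d$. Here $L_d$ is a simple polynomial module, of some degree $m_d$ and with restricted highest weight, for quantum or classical $\GL_n$. The Schur functor does not kill such a module (\cite[\S6.4]{Gre80}, \cite[\S4.3]{Don98}). So every vector of zeros and ones with sum $m_d$ is a weight of $L_d$. Consequently every $\lambda$ which covers the partition with $m_d$ parts equal to $d$ is a weight of $L$, and one such $\lambda$ lies in $\fam$.
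\end{proof}

\section{A Shuffle Algebra for Finite \texorpdfstring{$\GL_n$}{GLn}}

In this section $l$ divides $q-1$. Let $\cO$ be a complete discrete valuation ring with residue field $R$, whose fraction field $E$ has characteristic zero and contains the $|G_f|$-th roots of unity. Put
\[
\varphi(x)=(1+x)^{1/q}-1\in\mathbb{Z}_l[[x]],\qquad \zeta(x,y)=\frac{\varphi(x)-y}{x-y}.
\]
Let $\sP=\cO[[x_1,\dots,x_n]]$, $\sP_\lambda=\sP^{\sym_\lambda}$ and $\Delta=\prod_{i<j}(x_i-x_j)$.

Let $\Omega_\lambda$ be the set of \emph{set compositions} $\bc=(c_1,c_2,\dots)$ of $\{1,\dots,n\}$ with $|c_i|=\lambda_i$. Write $i<_\bc j$ if $i$ lies in an earlier block than $j$. For $g\in\sP_\lambda$, let $g(\bc)$ be obtained by substituting the variables indexed by $c_i$ for the $i$-th group of variables of $g$. For two set compositions put
\[
I(\bt,\bc)=\{(i,j): i<_\bc j,\ i\not<_\bt j\},\qquad \zeta(\bt,\bc)=\prod_{(i,j)\in I(\bt,\bc)}\zeta(x_i,x_j).
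\]

\begin{definition}
Let $\sA$ be the $\cO$-algebra generated by the following operators on functions $f:\bigsqcup_\lambda\Omega_\lambda\to\operatorname{Frac}\sP$. Here $\mu$ refines $\lambda$, $\bc\in\Omega_\mu$ and $\bt\in\Omega_\lambda$, and all values not specified are zero.
\begin{enumerate}
\item The \emph{dot} $g\in\sP_\lambda$ sends $f$ to $\bt\mapsto g(\bt)f(\bt)$. The dot $1\in\sP_\lambda$ is written $1_\lambda$.
\item The \emph{split} sends $f$ to $\bc\mapsto f(\bt)$, where $\bc$ refines $\bt$.
\item The \emph{merge} sends $f$ to $\bt\mapsto\sum\zeta(\bt,\bc)f(\bc)$, summed over the $\bc$ refining $\bt$.
\end{enumerate}
\end{definition}

An element $b\in\sA$ is an $\sym_n$-equivariant matrix $b(\bt,\bc)$. It preserves $\bigoplus_\lambda\sP_\lambda$, viewed as a space of functions through $g\mapsto g(\bc)$. For a merge this holds because the result, multiplied by the Vandermonde product of $\sym_\lambda$, is an alternating power series.

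Let $\so$ be the $\sym_n$-orbit of $(\bt,\bc)\in\Omega_\lambda\times\Omega_\mu$. Its \emph{length} is the number of pairs with $i<_\bc j$ and $j<_\bt i$. Let $\sP_\so$ be the invariants in $\sP$ of the stabiliser of $(\bt,\bc)$. For $g\in\sP_\so$ we define $w_\so(g)\in\sA$ in four steps. First split each $c_j$ into pieces of sizes $|t_i\cap c_j|$, in order of $i$. Next apply the dot $g$. Then bring the pieces into the lexicographic order on $(i,j)$ by a fixed shortest sequence of \emph{crossings}. A crossing merges adjacent pieces of sizes $u,v$ and splits the result into sizes $v,u$. Finally merge to $\lambda$.

\begin{proposition}\label{basis}
The entry of $w_\so(g)$ at $(\bt,\bc)$ is $\zeta(\bt,\bc)g$, and all other orbits in its support are shorter than $\so$. Moreover $\sA=\bigoplus_\so w_\so(\sP_\so)$.
\end{proposition}

\begin{proof}
An entry of $w_\so(g)$ is a sum over chains of set compositions. Given a chain, choose a total order refining its term after the first split, and at each crossing re-sort this order, keeping the relative order inside each new block. A crossing of sizes $u,v$ reverses at most $uv$ pairs, with equality only if it exchanges the two blocks. The numbers $uv$ add up to the length of $\so$. So the ends of the chain lie in a shorter orbit unless every crossing is an exchange. In that case they lie in $\so$ and determine the chain, which contributes $\zeta(\bt,\bc)g$. This proves the first claim, and shows that the sum is direct.

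Now let $0\neq b\in1_\lambda\sA1_\mu$, and choose $(\bt,\bc)$ of maximal length in its support. It suffices to show that $b(\bt,\bc)\in\zeta(\bt,\bc)\sP$, for then we may subtract some $w_\so(g)$ and continue. Since $I(\bt,\bc)\subseteq I(\bt,\bu)\cup I(\bu,\bc)$ for every $\bu$, induction on words in the generators gives
\[
b(\bt,\bc)\in\sP[\Delta^{-1}]\prod_{(i,j)\in I(\bt,\bc)}(\varphi(x_i)-x_j).
\]
The product is prime to $\Delta$, so it remains to bound the poles.

Localise $\sP$ at the prime $(x_i-x_j)$. Modulo this prime, the functions in $\sP_\mu$ separate $\bc$ from every set composition other than $\bc$ and $(ij)\bc$. If these two differ, the sum of the variables in a suitable block takes values on them that differ by $x_i-x_j$. By interpolation, the span of $\sP_\mu$ over the local ring contains the indicator function of $\{\bc,(ij)\bc\}$, and also $x_i-x_j$ times that of $\{\bc\}$. Apply $b$ to these functions. We find that $b(\bt,\bc)$ has at most a simple pole, and that a pole forces $(ij)\bc\neq\bc$ and $b(\bt,(ij)\bc)\neq0$. In that case, say $i<_\bc j$. If also $i<_\bt j$, then $(\bt,(ij)\bc)$ would be longer than $(\bt,\bc)$. Hence $(i,j)\in I(\bt,\bc)$, as required.
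\end{proof}

We next specialise the variables. A \emph{cycle} is an orbit of $\varphi$ on the set of $x\in\cO$ such that $1+x$ has $l$-power order. Let $\gamma=(\gamma_1,\dots,\gamma_r)$ be a sequence of cycles of total size $n$. Cut $\{1,\dots,n\}$ into consecutive intervals $A_1,\dots,A_r$ with $|A_i|=|\gamma_i|$. Call $\bc$ \emph{stable} if each $A_i$ lies in one block of $\bc$, and in that case put
\[
\kappa(\bc)=\prod_{i>j,\ \gamma_i=\gamma_j,\ A_i<_\bc A_j}q^{-|\gamma_i|}.
\]

\begin{lemma}\label{model}
The $E$-valued functions on stable set compositions form an $\sA$-module $\mathcal{M}(\gamma)$. A dot acts after specialising the variables indexed by $A_i$ to the elements of $\gamma_i$, a split acts as before, and a merge acts with $\kappa(\bc)/\kappa(\bt)$ in place of $\zeta(\bt,\bc)$.
\end{lemma}

\begin{proof}
Let $\chi_j(x)=\prod_{y\in\gamma_j}(x-y)$. As $\varphi$ permutes $\gamma_j$,
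\begin{equation}\label{telescope}
\prod_{y\in\gamma_j}\zeta(y,x)=1,\qquad \prod_{y\in\gamma_j}\zeta(x,y)=\frac{\chi_j(\varphi(x))}{\chi_j(x)}\in\cO[[x]].
\end{equation}
Start from the defining representation of $\sA$, and treat $A_1,A_2,\dots$ in turn. At step $i$ we specialise the variables in $A_i$, and then restrict functions to the set compositions which keep $A_i$ in one block.

The specialisation is allowed because, by \eqref{telescope}, the only denominators left in the matrices of the generators are differences of unspecialised variables, and these remain nonzero. The restriction is a map onto a quotient module. This is clear for dots and splits. For a merge, note that if $\gamma_i$ is spread over several blocks, then some $x\in\gamma_i$ lies in an earlier block than $\varphi(x)$, and $\zeta(x,\varphi(x))=0$.

It remains to find the weights. Let $i>j$. By \eqref{telescope}, merging $A_j$ on the left with $A_i$ on the right contributes $1$. The opposite order contributes the product of the values of $\chi_j(\varphi(x))/\chi_j(x)$ at $x\in\gamma_i$. This is $1$ if $\gamma_i\neq\gamma_j$. If $\gamma_i=\gamma_j$, it is
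\[
\prod_{x\in\gamma_i}\frac{\chi_j'(\varphi(x))\varphi'(x)}{\chi_j'(x)}=\prod_{x\in\gamma_i}\frac{1+\varphi(x)}{q(1+x)}=q^{-|\gamma_i|}.\qedhere
\]
\end{proof}

We now turn to the group. In Green's parametrisation, cycles of size $d$ label the cuspidal irreducible $EG_d$-modules that lie in unipotent $l$-blocks. The irreducible $EG_f$-modules in these blocks are the constituents of the products $\Pi(\gamma)=\pi_{\gamma_1}\times\dots\times\pi_{\gamma_r}$. Let $\Gamma$ be the part of the Gelfand--Graev $\cO G_f$-lattice lying in these blocks. Each $\Pi(\gamma)$ shares exactly one constituent with $E\otimes\Gamma$, called \emph{generic}, and it has multiplicity one in both. The $L_\lambda$-lattice $\eps_\lambda\Gamma$ is the analogue of $\Gamma$ for $L_\lambda$.

Let $g\in\sP_\lambda$ act on each constituent of $E\otimes\eps_\lambda\Gamma$ by its value at the corresponding cycles. This endomorphism preserves $\eps_\lambda\Gamma$. For polynomials $g$ this is the Helm--Moss description of the endomorphisms of the Gelfand--Graev lattice (\cite{Hel20}; see also the main theorem of \cite{LS23}), and the general case follows by continuity.

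\begin{definition}
For an $\cO G_f$-module $X$, put $X_\lambda=\Hom_{L_\lambda}(\eps_\lambda\Gamma,\eps_\lambda X)$, viewed inside $\Hom_{P_\lambda}(\Gamma,X)$, and put $X_\bullet=\bigoplus_\lambda X_\lambda$. A dot acts on $X_\bullet$ by precomposition, a split by $f\mapsto f\eps_\mu$, and a merge by the relative trace $\Tr_{P_\mu}^{P_\lambda}(f)=\sum_{g\in P_\lambda/P_\mu}gfg^{-1}$.
\end{definition}

The functor $X\mapsto X_\lambda$ is represented by a finitely generated projective module, namely the Harish-Chandra induction of $\eps_\lambda\Gamma$.

\begin{proposition}\label{action}
These operators make $X_\bullet$ an $\sA$-module, and $\Pi(\gamma)_\bullet\cong\mathcal{M}(\gamma)$.
\end{proposition}

\begin{proof}
The representing modules are lattices, so a relation between the operators can be tested on $EG_f$-modules, and hence on the $\Pi=\Pi(\gamma)$. It is therefore enough to match the operators on $\Pi_\bullet$ with those of Lemma~\ref{model}.

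Decomposing functions by double cosets gives the Mackey decomposition $\eps_\lambda\Pi=\bigoplus\Pi^\bt$, over stable $\bt\in\Omega_\lambda$. Here $\Pi^\bt$ is the outer tensor product, over the blocks of $\bt$, of the products of the $\pi_{\gamma_i}$ in that block, taken in increasing order of $i$. These decompositions are compatible with refinement. Let $p_\bt:\Pi\to\Pi^\bt$ be the projection, choose $0\neq\omega\in\Hom_{G_f}(\Gamma,\Pi)$, and put $\omega_\bt=p_\bt\omega$. A dot acts on $\omega_\bt$ by evaluation, and a split sends $\omega_\bt$ to the sum of the $\omega_\bc$ with $\bc$ refining $\bt$.

For such a $\bc$, the trace $\Tr_{P_\mu}^{P_\lambda}(p_\bc)$ is an endomorphism of $\Pi^\bt$. Let $\kappa'(\bc/\bt)$ be its eigenvalue on the generic constituent, and write $\kappa'(\bc)$ when $\bt$ has a single block. The merge sends $\omega_\bc$ to $\kappa'(\bc/\bt)\omega_\bt$, and transitivity of traces gives
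\begin{equation}\label{transitive}
\kappa'(\bc)=\kappa'(\bc/\bt)\kappa'(\bt).
\end{equation}
We claim that $\kappa'=\kappa$.

If $\bc$ splits each block of $\bt$ into its intervals $A_i$ in increasing order, then $p_\bc$ is the projection onto the functions supported on the inducing parabolic subgroup. Its trace is the identity, so $\kappa'(\bc/\bt)=1$.

Next let $r=2$ and $\bc=(A_2,A_1)$. If $\gamma_1\neq\gamma_2$, then $\Pi$ is irreducible and $\Tr(p_\bc)$ has trace $\dim\Pi$, so $\kappa'(\bc)=1$. Suppose that $\gamma_1=\gamma_2$ has size $d$. The two projections add up to $\eps_{(d,d)}$, and the generic constituent $\Pi'$ has $\eps_{(d,d)}\Pi'\cong\pi_{\gamma_1}\boxtimes\pi_{\gamma_1}$. So $1+\kappa'(\bc)=\dim\Pi/\dim\Pi'$. The dimension of $\Pi'$ is $q^d$ times that of the other constituent, whence $\kappa'(\bc)=q^{-d}$.

Apply \eqref{transitive} to two orderings of the $A_i$ which differ by an adjacent transposition, taking for $\bt$ their common coarsening. By the case $r=2$, we get $\kappa'=\kappa$ on all orderings. Applying \eqref{transitive} to the increasing refinement of any $\bt$ then proves the claim. In particular each $\omega_\bt$ merges to $\kappa(\bt)\omega\neq0$. So the $\omega_\bt$ form a basis of $\Pi_\bullet$, and it matches the basis of indicator functions of $\mathcal{M}(\gamma)$.
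\end{proof}

\section{Minimal Generators for Finite \texorpdfstring{$\GL_n$}{GLn}}

We keep the assumption $l\mid q-1$ until Theorem~\ref{finite}. Put $\sB=R\otimes_\cO\sA$. Let $\sB^{\geq i}$ be the span of the $w_\so(g)$ with $g$ vanishing to order at least $i$ at the origin.

\begin{lemma}\label{graded}
The $\sB^{\geq i}$ form a complete algebra filtration. The associated graded algebra is the algebra $\sB_0$ of all $\sym_n$-equivariant matrices, indexed by set compositions, with entries in $R[x_1,\dots,x_n]$.
\end{lemma}

\begin{proof}
Extend the order of vanishing at the origin to fractions. Over $R$ we have $\varphi(x)\equiv x$ modulo $x^2$, so $\zeta-1$ has positive order. If $g$ is homogeneous of degree $i$, the entries of $w_\so(g)$ therefore have order at least $i$. Their initial forms in degree $i$ are obtained by replacing $\zeta$ by $1$. By the triangularity in Proposition~\ref{basis}, the matrices so obtained give a basis of $\sB_0$ as $g$ runs through homogeneous bases. Thus $\sB^{\geq i}$ consists exactly of the elements whose entries all have order at least $i$, and the lemma follows.
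\end{proof}

The degree zero part $\sS=\sB/\sB^{\geq1}$ is Morita equivalent to the classical Schur algebra, so it has finite global dimension. We regard its modules as strict polynomial functors of degree $n$ in a vector space $W$ \cite{FS97}, with $1_\lambda$ cutting out the weight $\lambda$. Write $\mathrm{D}^\lambda$, $\Lambda^\lambda$ and $\Sym^\lambda$ for the tensor products of divided, exterior and symmetric powers. Then $\sS1_\lambda=\mathrm{D}^\lambda(W)$ and $\sB_01_\lambda=\mathrm{D}^\lambda(W\otimes R[x])$. Hence
\begin{equation}\label{induction}
\sB_0\otimes_\sS T=T(W\otimes R[x])
\end{equation}
for every $T$, and this functor is exact.

\begin{lemma}\label{exterior}
The ideal $\sB^{\geq1}$ kills $(M^\lambda)_\bullet$, and $(M^\lambda)_\bullet\cong\Lambda^\lambda$ as $\sS$-modules.
\end{lemma}

\begin{proof}
Run the proof of Proposition~\ref{action} with the lattice $\Pi=\ind_{P_{(1^n)}}^{G_f}\cO$, all of whose cycles are $\{0\}$, and with $\omega$ a generator. Each $\omega_\bt$ merges to a unit multiple of $\omega$, so the $\omega_\bt$ form an $\cO$-basis of $\Pi_\bullet$. Dots act through their constant terms, and $\kappa$ reduces to $1$ in $R$. So $(M^{(1^n)})_\bullet=\sS1_{(1^n)}=W^{\otimes n}$.

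In weight $(1^n)$, the vector $\omega$ spans the Steinberg character of the Hecke algebra. Up to a common unit, the $\omega_\bt$ are thus the elements $(-q)^{-\ell(w)}T_w$. It follows that $T_w\in\End(M^{(1^n)})=R\sym_n$ acts on $W^{\otimes n}$ as a place permutation times its sign. Now $M^\lambda$ is the image of $\sum_{w\in\sym_\lambda}T_w$, and $\Lambda^\lambda$ is the image of the antisymmetriser of $\sym_\lambda$. We conclude by exactness.
\end{proof}

The next computation is contained in \cite{FFSS99}; we include the short argument.

\begin{lemma}\label{twist}
Let $n=dm$ with $d=l^j$, and let $T=\mathrm{D}^m(W^{(j)})$, where $W^{(j)}$ is the $j$-th Frobenius twist. Then $\Ext^*_\sS(T,\Lambda^\lambda)=0$ unless $\lambda=(d^m)$.
\end{lemma}

\begin{proof}
The degree $b$ part of the reduced bar complex of the symmetric algebra is an injective resolution of $\Lambda^b$ by sums of functors $\Sym^\alpha$. Tensor products of these resolve $\Lambda^\lambda$. The space $\Hom(T,\Sym^\alpha)$ is dual to the $\alpha$-weight space of $T$. It vanishes unless $d$ divides every $\alpha_i$. In that case it is spanned by the map sending the $m$-th divided power of $v^{(j)}$ to $v^{\alpha_1}\otimes v^{\alpha_2}\otimes\cdots$. These maps are compatible with multiplication. So $\Ext^*_\sS(T,\Lambda^\lambda)$ is the tensor product of the degree $\lambda_i$ parts of $\Tor_*^{R[y]}(R,R)$, where $y$ has degree $d$. The only positive degree which occurs in this space is $d$.
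\end{proof}

We can now construct a perfect complex which detects just one permutation module.

\begin{proposition}\label{test}
Let $n=dm$ with $d=l^j$, and assume $m\leq N$ if $j\geq1$. There is a bounded complex $X_{d,m}$ of finitely generated projective $RG_n$-modules such that $\Hom^*(X_{d,m},M^\lambda)\neq0$ if and only if $\lambda=(d^m)$.
\end{proposition}

\begin{proof}
For $j=0$ use (F3). Let $j\geq1$. There are at least $N$ cycles of size $d$. Indeed, if $l$ is odd or $a\geq2$, the roots of unity of order $l^{a+j}$ form exactly $N$ such cycles. If $l=2$ and $a=1$, then $N=1$, and a root of unity whose order is the $2$-part of $q^d-1$ gives one.

Choose pairwise distinct cycles $\gamma_1,\dots,\gamma_m$ of size $d$. Let $v\in\mathcal{M}(\gamma)$ be the indicator function of the set composition with one block, and put $Y=R\otimes_\cO\sA v$. By Proposition~\ref{basis}, $1_\lambda\sA v$ is the image of $\sP_\lambda$. As the cycles are distinct, $\sP_\lambda$ separates the stable set compositions, so $\sA v$ is a full lattice in $\mathcal{M}(\gamma)$. Hence $1_\lambda Y=0$ unless $\lambda=d\nu$ for some $\nu$, and
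\begin{equation}\label{dimension}
\dim1_{d\nu}Y=\frac{m!}{\nu_1!\,\nu_2!\cdots}.
\end{equation}
Give $Y$ the finite filtration $\sB^{\geq i}v$. We first identify $\operatorname{gr}Y$.

Let $T$ be as in Lemma~\ref{twist} and put $Z=\sB_0\otimes_\sS T$. By \eqref{induction}, $1_{d\nu}Z=R[y_1,\dots,y_m]^{\sym_\nu}$. The elementary symmetric polynomial $\sigma_{di}(x)$, which is central in $\sB_0$, acts on it as $\sigma_i(y)$. So $\sigma_d,\sigma_{2d},\dots,\sigma_{md}$ is a regular sequence on $Z$, and the quotient $\bar Z$ has the dimensions \eqref{dimension}.

The functor $T$ is the quotient of $\mathrm{D}^n=\sS1_{(n)}$ by its weight spaces not divisible by $d$. So the surjection $\sB_01_{(n)}\to\operatorname{gr}Y$ factors through $Z$. As $1_{(n)}Y=Rv$, the $\sigma_i$ kill the generator of $\operatorname{gr}Y$, and the surjection factors further through $\bar Z$. Comparing dimensions, $\operatorname{gr}Y\cong\bar Z$.

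A finite projective resolution of $T$ induces one of $Z$, and the Koszul complex resolves $\bar Z$ by finitely many copies of $Z$. Thus $\bar Z$ has a finite resolution by finitely generated graded projective modules. Moreover $\Ext^*_{\sB_0}(Z,\Lambda^\lambda)=\Ext^*_\sS(T,\Lambda^\lambda)$, so Lemma~\ref{twist} gives $\Ext^*_{\sB_0}(\bar Z,\Lambda^\lambda)=0$ for $\lambda\neq(d^m)$.

Since $\sB$ is complete, the graded resolution lifts to a finite filtered projective resolution $C$ of $Y$. The complex $\Hom_\sB(C,\Lambda^\lambda)$ has a finite filtration whose associated graded complex computes $\Ext^*_{\sB_0}(\bar Z,\Lambda^\lambda)$. So it is acyclic for $\lambda\neq(d^m)$. It cannot be acyclic for every $\lambda$. Indeed, the $\Lambda^\lambda$ generate $D^b_{fg}(\sS)$, their composition multiplicities being unitriangular, while $Y$ maps onto the nonzero $\sS$-module $Y/\sB^{\geq1}Y$.

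The functor $X\mapsto\Hom_\sB(C,X_\bullet)$ is represented by a bounded complex $X_{d,m}$ of finitely generated projective $RG_n$-modules. By Lemma~\ref{exterior} it has the required property.
\end{proof}

We now allow any $e$, and obtain the finite form of Theorem~\ref{main}(2).

\begin{theorem}\label{finite}
Let $\mu$ be as in Theorem~\ref{main}(2). If $M^\mu\in\langle M_\fam\rangle$, then a member of $\fam$ covers $\mu$.
\end{theorem}

\begin{proof}
Let $r$ be the number of parts of $\mu$ smaller than $e$, so that $r=0$ if $e=1$. Let $m_j$ be the multiplicity of $el^j$, and put $n'=\sum_jm_jl^j$. Identify $k^n$ with $k^r\oplus\mathbb{F}_{q^e}^{n'}$. Let $z\in G_f$ act trivially on the first summand and by a primitive $l$-th root of unity on the second. It is central in $H=G_r\times\GL_{n'}(\mathbb{F}_{q^e})$.

For a bounded complex $Y$ of $RG_f$-modules, let $\mathrm{T}(Y)$ be the total complex of
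\[
\cdots\to Y\xrightarrow{z-1}Y\xrightarrow{(z-1)^{l-1}}Y\xrightarrow{z-1}Y\to\cdots.
\]
This defines a triangulated functor to $D(RH)$. If $Y$ is a permutation module, the points moved by $z$ contribute an acyclic complex. So $\mathrm{T}(Y)$ is the sum of all shifts of the permutation module on the fixed points. A flag fixed by $z$ is the sum of a flag in $k^r$ and an $\mathbb{F}_{q^e}$-linear flag. Hence
\[
\mathrm{T}(M^\lambda)\cong\bigoplus_{i\in\mathbb{Z}}\ \bigoplus_{\alpha+e\beta=\lambda}(M^\alpha\boxtimes M^\beta)[i],\qquad|\alpha|=r .
\]

Proposition~\ref{test} applies over $\mathbb{F}_{q^e}$, with the same $N$. Let $X$ be the outer tensor product of the Gelfand--Graev module of $G_r$ with $X_{1,m_0}\times X_{l,m_1}\times X_{l^2,m_2}\times\cdots$. This is a perfect complex of $RH$-modules. By (F2) and (F3), $\Hom^*(X,\mathrm{T}(M^\lambda))\neq0$ if and only if
\[
\lambda=\alpha+\sum_jel^j\beta^j,
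\]
where $\alpha$ and the $\beta^j$ are vectors of zeros and ones with sums $r$ and $m_j$. This says precisely that $\lambda$ covers $\mu$. If no member of $\fam$ covers $\mu$, then $\Hom^*(X,\mathrm{T}(-))$ vanishes on $\langle M_\fam\rangle$ but not on $M^\mu$.
\end{proof}

\section{A Redundant Parabolic Subgroup in Characteristic Two}

In this section $l=2$ and $q\equiv1\pmod4$. So $e=1$, the $2$-part of $q-1$ is $2N$, the number $N$ is even, and signs may be ignored. We show that Theorem~\ref{finite} fails for $\mu=(2^{N+1})$.

For even $n$, let $\cN_n\subseteq\cU_n$ be classically generated by the $M^\lambda$ with $\lambda\neq(2^{n/2})$, and put $\cQ_n=\cU_n/\cN_n$. Let $A=R[\tau]/(\tau^{2N})$. Define $\cU_n^A$ like $\cU_n$, but with $AG_n$-modules. Let $\cN^A_n$ be classically generated by the objects of $\cN_n$ with $\tau$ acting by zero, and let $\cQ^A_n$ be the quotient. Define $\cQ_n^\tau$ likewise, using $R[\tau]G_n$-modules on which $\tau$ is nilpotent. There are functors
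\[
\cQ_n\to\cQ_n^A\to\cQ_n^\tau\xrightarrow{\ \Phi\ }\cQ_n,\qquad\Phi=R\otimes^L_{R[\tau]}-,
\]
and a natural map $\Phi X\to X$ for $X\in\cQ_n$. By Theorem~\ref{berry}, Harish-Chandra induction descends to $\cQ_r\times\cQ_s\to\cQ_{r+s}$, and similarly with coefficients in the first factor.

In this section $\triv$ is the trivial module of $G_2$, and $\triv^m=M^{(2^m)}$. Put $\mathcal{E}_m=\Hom^*_{\cQ_{2m}}(\triv^m,\triv^m)$. An object also stands for its identity morphism.

\begin{lemma}\label{symmetric}
For $f\in\mathcal{E}_m$ we have $f\times\triv=\triv\times f$ in $\mathcal{E}_{m+1}$.
\end{lemma}

\begin{proof}
By (F1), the two sides are conjugate by a product of braidings of adjacent copies of $\triv$. So it suffices to show that every module endomorphism of $M^{(2,2)}$ is a scalar in $\cQ_4$. These endomorphisms have a basis $S_0=1,S_1,S_2$, where $S_i$ sends a plane to the sum of the planes meeting it in dimension $2-i$. The operator $S_0+S_1+S_2$ factors through $M^{(4)}$, and $(q+1)S_0+S_1$ factors through $M^{(1,3)}$.
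\end{proof}

Fix $\theta\in k^\times$ of order $2N$, and let $\log:k^\times\to\mathbb{Z}/2N$ send $\theta$ to $1$. Let $D$ be the $A$-module $A$, on which $g\in G_2$ acts by $(1+\tau)^{\log\det g}$, and let $\pr:D\to\triv$ be reduction modulo $\tau$. Let $h_1\in H^1(G_2,R)$ and $h_2\in H^2(G_2,R)$ be the reduction and the Bockstein of $\log\det$. There is a triangle
\begin{equation}\label{triangle}
\triv[1]\xrightarrow{\ j\ }\Phi D\to\triv\xrightarrow{h_2}\triv[2].
\end{equation}

Let $B=P_{(1,1)}$. By the double coset formula, the transfer from $B$ of $b\mapsto\log b_{11}$ restricts on $B$ to $\log b_{11}+q\log b_{22}$, so it equals $\log\det$. Thus $h_1$ and $h_2$ are transfers from $B$. They factor through the augmentation $M^{(1,1)}\to\triv$, and vanish in $\cQ_2$.

\begin{lemma}\label{factor}
For $X\in\cQ_{2m+2}$, every morphism $D\times\triv^m\to X$ in $\cQ^A_{2m+2}$ is $\pr\times\triv^m$ followed by a morphism of $\cQ_{2m+2}$.
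\end{lemma}

\begin{proof}
We drop the subscripts. Call a morphism of $\cU$ an equivalence if its cone lies in $\cN$. Consider the objects $Y\in\cU^A$ such that, for all $X\in\cU$, every map $Y\to X$ is killed by an equivalence $X\to X'$. They form a triangulated subcategory closed under summands. It contains $\cN$, since for $Y\in\cN$ we have
\[
\Hom^*_{\cU^A}(Y,X)=\Ext^*_A(R,R)\otimes\Hom^*_\cU(Y,X),
\]
and we may take the cone of the finitely many components of a given map. So it contains $\cN^A$.

Write the given morphism as $s^{-1}f$, where $s:X\to X''$ has its fibre in $\cN^A$. By the above, some equivalence $t:X\to X'$ factors through $s$. The morphism is then $t^{-1}f'$, with $f':D\times\triv^m\to X'$ in $\cU^A$. As $D\times\triv^m$ is free over $A$, adjunction shows that $f'$ is $\pr\times\triv^m$ followed by a morphism of $\cU$.
\end{proof}

The next result says that, after $N$ copies of $\triv$ are adjoined, any endomorphism of $D$ can be moved off $D$.

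\begin{proposition}\label{stabilise}
Let $f\in\Hom^*_{\cQ_2^A}(D,D)$ and $\bar f\in\mathcal{E}_1$ satisfy $\pr\,f=\bar f\,\pr$. Then
\[
f\times\triv^N=\sum_{i<2N}\tau^i\times f_i
\]
for some $f_i\in\mathcal{E}_N$ with $f_0=\bar f\times\triv^{N-1}$.
\end{proposition}

\begin{proof}
Let $D_2=D/\tau^2D$, with projection $\pr_2$. As extensions of $\triv$ by $\triv$, the modules $D_2$ and $\triv\otimes R[\tau]/(\tau^2)$ have classes which differ by $h_1$. So they are isomorphic extensions in $\cQ_2^A$. Through such an isomorphism, each $g\in\mathcal{E}_{m+1}$ gives an endomorphism $\tilde g$ of $D_2\times\triv^m$, compatible with $g$ on the submodule and on the quotient. By Lemma~\ref{symmetric}, $\tilde g\times\triv=D_2\times g$.

Let $u:D\times\triv^m\to D_2\times\triv^m$ be a morphism of any degree. Apply Lemma~\ref{factor} first to the quotient of $D_2$ and then to its submodule. This gives $u=(\tilde g+\tau\tilde g')(\pr_2\times\triv^m)$ for some $g,g'\in\mathcal{E}_{m+1}$. Hence
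\begin{equation}\label{twosteps}
u\times\triv=\pr_2\times g+\tau\,\pr_2\times g'.
\end{equation}

We now show, by induction on $m$, that $f\times\triv^m$ is a sum of terms $\tau^i\times f_i$ with $i<2m$ and $f_i\in\mathcal{E}_m$, and of a morphism into $\tau^{2m}D\times\triv^m$. This is trivial for $m=0$. For the inductive step, project the last morphism to $\tau^{2m}D/\tau^{2m+2}D\cong D_2$ and apply \eqref{twosteps}. At the first step we may take $g=\bar f$. At $m=N$ we are done, because $\tau^{2N}D=0$.
\end{proof}

We shall apply this to an endomorphism which satisfies a nontrivial commutation relation. Let $\St$ be the kernel of $M^{(1,1)}\to\triv$. The connecting map $\iota:\triv\to\St[1]$ is invertible in $\cQ_2$. Let $i:\triv\to\St$ be the inclusion of the constants, and let $\pi$ be its cokernel, which is cuspidal.

\begin{lemma}\label{obstructed}
The morphism $\pi\otimes h_2:\pi\to\pi[2]$ is nonzero in $\cQ_2$.
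\end{lemma}

\begin{proof}
Suppose that it is zero. As $\Hom^*(\pi,M^{(1,1)})=0$, it is already zero in $\cU_2$. Then $\pi\otimes j$ has a retraction. By adjunction we obtain an extension of $R[\tau]G_2$-modules
\[
0\to\pi\to Y\to\pi\otimes D\to0
\]
with $\tau^{2N}Y=\pi$. The scalar matrix $z$ with entry $\theta$ acts as $(1+\tau)^2$ on both ends, so $(z-(1+\tau)^2)^2=0$ on $Y$. Since $N$ is even, $z^N=1+\tau^{2N}\neq1$ on $Y$.

We show that, on the contrary, $z^N$ acts trivially. Let $t=\operatorname{diag}(\theta,\theta^{-1})$, so that $t^N=z^N$. Put $u=(q-1)/(N(q+1))\in\mathbb{Z}_2^\times$ and
\[
f(t)=\tfrac{1+u}{2}(1+t^N)+u\sum_{0<r<N}t^r .
\]
Then $f(t)+f(t^{-1})=1+t^N+u\sum_{r=0}^{2N-1}t^r$ and $(1+q^{-1})f(1)=2$.

Consider the central element $\Tr_B^{G_2}(f(t)\eps_{(1,1)})$. By the case $r=2$ in the proof of Proposition~\ref{action}, it acts on the generic constituent of the principal series of a character $\chi$ by $\chi(f(t)+f(t^{-1}))$ if $\chi(t)\neq1$, and by $(1+q^{-1})f(1)$ otherwise. In both cases this is the value of $1+z^N$. On the cuspidal constituents of $\Gamma$ it acts by zero. So does $1+z^N$, since these constituents are attached to characters of $\mathbb{F}_{q^2}^\times$ that are faithful on its $2$-part. Hence the two central elements agree on $\Gamma$. By (F3), $Y$ is a quotient of a sum of copies of $\Gamma$. As $\eps_{(1,1)}Y=0$, we get $(1+z^N)Y=0$, a contradiction.
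\end{proof}

\begin{proposition}\label{commutator}
There are morphisms $\eta:\triv\to\triv[-1]$ in $\cQ_2$, $\eta_D:D\to D[-1]$ in $\cQ_2^A$ and $\xi:D\to\triv[1]$ in $\cQ_2^\tau$ such that $\pr\,\eta_D=\eta\,\pr$ and
\[
\xi\eta_D+\eta\xi=\beta\,\pr\qquad\text{for some }\beta\in R^\times.
\]
\end{proposition}

\begin{proof}
For a complex $X$, let $X^\sharp$ be the Harish-Chandra induction of $\eps_{(1,1)}X$. It vanishes in the quotient categories. The unit $\alpha:X\to X^\sharp$ and the counit $X^\sharp\to X$ compose to the central element $c=\Tr_B^{G_2}(\eps_{(1,1)})$. Let $\Sigma X=X^\sharp\oplus X[-1]$ be the fibre of the counit, so that $\Sigma X\cong X[-1]$ in the quotients. If $X$ is a module killed by $c$, then $(\alpha,0):X\to\Sigma X$ defines a morphism $\eta_X:X\to X[-1]$. It is natural for maps and for short exact sequences of such modules.

The element $c$ acts on $D$ by $q+1=0$. On $M^{(1,1)}$ it sends a line to twice that line plus $(q-1)/q$ times the sum of the others, which is also zero. Putting $\eta=\eta_\triv$, we therefore have
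\[
\eta=\iota^{-1}i,\qquad\eta_D=\eta\otimes D,\qquad\pr\,\eta_D=\eta\,\pr,\qquad\eta_\St\,\iota=\iota\eta .
\]

Since $h_2$ factors through the augmentation, $\iota h_2=0$ in $\cU_2$. By \eqref{triangle}, $\iota$ extends along $j$ to a map $\Phi D\to\St[2]$. Let $\xi'\in\Ext^2_{R[\tau]G_2}(D,\St)$ be its adjoint, and put $\xi=\iota^{-1}\xi'$.

Represent $\xi'$ by a cocycle on a projective resolution of $D$ over $R[\tau]G_2$, and choose a null-homotopy $s$ of $c$ on this resolution. Then the chain map $(\alpha,s)$ represents $\eta_D$, and
\[
(\Sigma\xi')(\alpha,s)=(\alpha,0)\xi'+(0,\xi's).
\]
So $\xi'\eta_D+\eta_\St\xi'$ is the image of a class in $\Ext^1_{R[\tau]G_2}(D,\St)=\Hom_{\cU_2}(\Phi D,\St[1])$.

We compute this group. The space $H^0(G_2,\St)$ is spanned by $i$, and $ih_2\neq0$ because $h_2$ restricts nontrivially to $B$. By \eqref{triangle}, the group is thus a quotient of $H^1(G_2,\St)$. The kernel of the transfer $H^1(B,R)\to H^1(G_2,R)$ is spanned by the restriction of $h_1$, so $H^1(G_2,\St)$ is spanned by $\iota$ and $ih_1$. As $h_1=0$ in $\cQ_2$, we obtain $\xi\eta_D+\eta\xi=\beta\,\pr$ with $\beta\in R$.

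Suppose that $\beta=0$. Let $\rho:\Phi D\to\triv[1]$ be $\Phi\xi$ followed by the natural map. Then $\rho j=1$ and $\rho\,\Phi(\eta_D)=\eta\rho$. Tensoring $0\to\triv\to\St\to\pi\to0$ with $j$ gives a morphism from the shifted triangle of $\eta$ to the triangle of $\Phi(\eta_D)$, with third component $\pi\otimes j$. The map $\rho$ extends to a morphism of triangles in the other direction. The composite is the identity on two terms, so it is invertible on the third. Hence $\pi\otimes j$ has a retraction, and $\pi\otimes h_2=0$ in $\cQ_2$. This contradicts Lemma~\ref{obstructed}.
\end{proof}

\begin{theorem}\label{redundant}
The module $M^{(2^{N+1})}$ lies in the subcategory classically generated by the $M^\lambda$ with $\lambda\neq(2^{N+1})$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{stabilise} to $\eta_D$, so that $f_0=\eta\times\triv^{N-1}$. We have $\xi\tau=0$, because $\tau$ kills the target of $\xi$. Hence $(\xi\eta_D)\times\triv^N=\xi\times f_0$. By Lemma~\ref{symmetric}, $\eta\times\triv^N=\triv\times f_0$, so also $(\eta\xi)\times\triv^N=\xi\times f_0$. Proposition~\ref{commutator} now gives $\pr\times\triv^N=0$.

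Applying $\Phi$, we find that $\Phi D\times\triv^N\to\triv^{N+1}$ is zero in $\cQ_{2N+2}$. But this map has a section, by \eqref{triangle} and the vanishing of $h_2$ in $\cQ_2$. So $\triv^{N+1}=0$ in $\cQ_{2N+2}$.
\end{proof}

\section{Minimal Generators for \texorpdfstring{$p$}{p}-adic \texorpdfstring{$\GL_n$}{GLn}}

We return to arbitrary $l$ and $q$. Let $\mathfrak{o}$ be the ring of integers of $F$, with uniformiser $\varpi$. Put $K=\GL_n(\mathfrak{o})$, and let $K^1$ be the kernel of $K\to G_f$. Parahoric induction $\pind$ is inflation to $K$ followed by compact induction to $G$. It is exact, it sends $M^\lambda$ to $V^\lambda$, and it maps $\Df$ into $\DG$ \cite[\S4]{Ber25}. We construct a left inverse to it.

Let $W$ be a $k$-vector space of dimension $w$. For a flag $\mathfrak{f}=(0=W_0\subsetneq\dots\subsetneq W_r=W)$, put $|\mathfrak{f}|=r$, and let $\eps_\mathfrak{f}$ be the idempotent of the unipotent radical of its stabiliser. For summands $A,B$ in a direct sum decomposition of $W$, let $[A,B]$ be the idempotent of the group $1+\Hom(B,A)$.

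\begin{definition}
Put $\Theta_W=q^{-\binom w2}\sum_\mathfrak{f}(-1)^{w-|\mathfrak{f}|}\eps_\mathfrak{f}\in R\GL(W)$, the sum being over all flags.
\end{definition}

The alternating sum is the one defining Alvis--Curtis duality. The next lemma says that $\Theta$ is a twist for the braiding in (F1). It is a parabolic relative of Kawanaka's count of unipotent elements in Bruhat cells \cite{Kaw75}.

\begin{lemma}\label{theta}
The element $\Theta_W$ is a central unit. If $W=A\oplus B$, then
\[
[A,B]\,\Theta_W=[A,B][B,A][A,B]\,\Theta_A\Theta_B .
\]
\end{lemma}

\begin{proof}
Centrality is clear. Given $\mathfrak{f}$, let $\mathfrak{f}^*$ be its refinement by the subspaces $W_i+(A\cap W_{i+1})$. The unipotent radical for $\mathfrak{f}^*$ is the product of a subgroup of $1+\Hom(B,A)$ with the radical for $\mathfrak{f}$. So $[A,B]\eps_\mathfrak{f}=[A,B]\eps_{\mathfrak{f}^*}$.

Each step $W'\subsetneq W''$ of $\mathfrak{f}^*$ is of one of two kinds: either $W''\subseteq W'+A$, or $A\cap W''\subseteq W'$. The flags with a given refinement $\mathfrak{f}^*$ are obtained from it by deleting any set of members that lie between a step of the first kind and a following step of the second kind. Their signs cancel unless there is no such member. So only the flags through a complement of $A$ contribute to $[A,B]\Theta_W$.

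Those through $B$ have signed sum $q^{\binom{\dim A}2+\binom{\dim B}2}[B,A]\Theta_A\Theta_B$. The group $1+\Hom(B,A)$, of order $q^{\dim A\dim B}$, permutes the complements simply transitively. Summing over it gives the formula.

Finally, $\Theta_W$ is nonzero on every simple module. On a cuspidal one, only the trivial flag contributes. On any other, this follows from the formula, (F1) and induction on $w$. So $\Theta_W$ is a unit.
\end{proof}

\begin{proposition}\label{evaluation}
There is an $R$-linear functor $\mathrm{Ev}$ from $RG_f$-modules to smooth representations of $G$, with a natural isomorphism $\mathrm{Ev}(M)^{K^1}\cong M$ of $RG_f$-modules.
\end{proposition}

\begin{proof}
For a simplex $\sigma$ of the semisimple building, let $G^+_\sigma$ be the pro-$p$ radical of its parahoric subgroup. We use the following theorem, due to H.~Wang for $\GL_n$ and to Lanard \cite{Lan21} in general. The functor $X\mapsto(X^{G_\sigma^+})_\sigma$ is an equivalence from smooth representations of depth zero to those $G$-equivariant coefficient systems $(M_\sigma)$ in which $M_\sigma$ maps isomorphically onto $M_x^{G^+_\sigma}$ for each vertex $x$ of $\sigma$. So it suffices to construct such a system.

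Regard $M$ as a functor $W\mapsto M(W)$ on the groupoid of $n$-dimensional $k$-vector spaces. A simplex $\sigma$ is a periodic chain of lattices in $F^n$. For $L\in\sigma$, the chain induces a flag $\mathfrak{f}$ in $L/\varpi L$, and we put $M_{\sigma,L}=\eps_\mathfrak{f}M(L/\varpi L)$.

Let $\varpi L\subseteq L'\subseteq L$, and put $A=L'/\varpi L$ and $C=L/L'$. Then $L/\varpi L$ has subspace $A$ and quotient $C$, while $L'/\varpi L'$ has subspace $\varpi L/\varpi L'\cong C$ and quotient $A$. Choose splittings to identify both with $A\oplus C$, and define
\[
t_{L',L}=[C,A]\,\Theta_C:\ [A,C]M(L/\varpi L)\longrightarrow[C,A]M(L'/\varpi L').
\]
The splittings are unique up to the two unipotent radicals, so $t_{L',L}$ does not depend on them. It is bijective by (F1) and Lemma~\ref{theta}. It commutes with $\GL(A)\times\GL(C)$, so it restricts to an isomorphism $M_{\sigma,L}\to M_{\sigma,L'}$ for every $\sigma$ containing $L$ and $L'$.

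We check transitivity. Let $\varpi L\subseteq L''\subseteq L'\subseteq L$ lie in $\sigma$, and now put $A=L''/\varpi L$, $B=L'/L''$ and $C=L/L'$. An adapted basis identifies the reductions of all three lattices with $A\oplus B\oplus C$. Then
\[
t_{L'',L'}\,t_{L',L}=[B,C][B,A][C,A][C,B]\,\Theta_B\Theta_C,\qquad t_{L'',L}=[B,A][C,A]\,\Theta_{B\oplus C}.
\]
The idempotent $[B,C]$ is the identity on $M_{\sigma,L}$. By Lemma~\ref{theta}, $\Theta_{B\oplus C}$ therefore acts there as $[B,C][C,B]\Theta_B\Theta_C$. As $[B,A][C,A]=[B\oplus C,A]$ commutes with $[B,C]$, the two maps agree on $M_{\sigma,L}$.

We may thus identify the spaces $M_{\sigma,L}$, for all $L\in\sigma$, with a single space $M_\sigma$. For a face $\sigma'$ of $\sigma$, transitivity shows that the inclusions $M_{\sigma,L}\subseteq M_{\sigma',L}$, for $L\in\sigma'$, define a single map $M_\sigma\to M_{\sigma'}$. The group $G$ acts by transport of structure. This is a coefficient system of the required kind. It is functorial in $M$, and its value at the vertex of $\mathfrak{o}^n$ is $M$.
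\end{proof}

\begin{corollary}\label{leftinverse}
There is a triangulated functor $\mathbb{L}$ from the derived category of smooth representations of $G$ to $D(RG_f)$ with $\mathbb{L}\circ\pind\cong\mathrm{id}$.
\end{corollary}

\begin{proof}
Let $\mathcal{H}\supseteq RG_f$ be the Hecke algebra of $K^1$ in $G$. It acts on $\mathrm{Ev}(RG_f)^{K^1}=RG_f$, and by functoriality this action commutes with right multiplication. So we get an algebra homomorphism $\mathcal{H}\to RG_f$ which is the identity on $RG_f$. Put $\mathbb{L}X=RG_f\otimes^L_\mathcal{H}X^{K^1}$. The functor $M\mapsto(\pind M)^{K^1}=\mathcal{H}\otimes_{RG_f}M$ is exact, so
\[
\mathbb{L}\pind M=RG_f\otimes^L_\mathcal{H}\mathcal{H}\otimes^L_{RG_f}M=M.\qedhere
\]
\end{proof}

The three theorems of the introduction now follow.

\begin{proof}[Proof of Theorem~\ref{transfer}]
For the first statement, apply $\pind$ in one direction and $\mathbb{L}$ in the other. If $X$ generates $\Df$, then $\langle\pind X\rangle$ contains every $V^\lambda$, so it is $\DG$ by Theorem~\ref{berry}. If $\pind X$ generates $\DG$, then $\pind Y\in\langle\pind X\rangle$ for every $Y\in\Df$, and so $Y\in\langle X\rangle$.
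\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{transfer}, part (1) follows from Proposition~\ref{sufficient}, and part (2) from Theorem~\ref{finite}. If $n<el(N+1)$, every $(e,l)$-adic partition of $n$ satisfies the hypothesis of (2). An unramified extension of degree $l^s$ leaves $e$ unchanged and increases $a$ by at least $s$. So for any $n$, the inequality holds over such an extension once $s$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Put $r=n-2N-2$ and $\mu=(2^{N+1},1^r)$. By Theorem~\ref{redundant} and Harish-Chandra induction, $M^\mu$ lies in the subcategory classically generated by the $M^{(\lambda,1^r)}$ with $\lambda\neq(2^{N+1})$. None of these $(\lambda,1^r)$ covers $\mu$, so $M^\mu\in\langle M_\fam\rangle$. The set $\fam\cup\{\mu\}$ contains every $(e,l)$-adic partition, and hence is complete. We conclude by Proposition~\ref{sufficient} and Theorem~\ref{transfer}.
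\end{proof}

Each of these generators gives a smaller version of Berry's dg Schur algebra.

\begin{corollary}
Let $\fam$ be complete, or as in Theorem~\ref{sharp}, and let $V_\fam^\bullet$ be a projective resolution of $V_\fam$. Then $\DG\simeq\per(\dgend_G(V^\bullet_\fam))$.
\end{corollary}

\begin{proof}
By \cite[Theorem 6.4]{Ber24}, such an equivalence holds for any representation which classically generates $\DG$.
\end{proof}

\end{document}
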